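\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathsf{E}}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp near-boundary approximations for profile score statistics with nearly collinear scores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the error in approximating a profile score statistic, whose nuisance
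parameter is restricted to a closed set, by a function of a normal vector.
Shedden and Ekvall showed that the error vanishes when the set is convex and the
correlation $\kappa$ between the interest and nuisance scores stays away from
$\pm1$. We determine what remains true without these conditions. Let $\eps$
measure the distance to a normal shift model, and let
$b=|\kappa|(1-\kappa^2)^{-1/2}$. First, the error in coverage probability is
$O(\eps)$, whatever the value of $b$, if the parameter set is semi-algebraic or
the nuisance set is convex and of dimension at most two. It is
$O\{\eps(1+b^{1/2})\}$ for any convex set and $O\{\eps(1+b)\}$ for any closed
set. Second, both powers of $b$ are optimal, so the condition on $\kappa$ cannot
be dropped for all convex sets. Third, for semi-algebraic sets, least favorable
critical values are uniformly valid in any fixed dimension with no condition on
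$\kappa$. The results are applied to a zero-inflated Poisson model with a
vanishing mean and to constrained logistic regression.
\end{abstract}

\section{Introduction}\label{sec:intro}

A nuisance parameter that is close to the boundary of its set is often also hard
to tell apart from the parameter of interest. In a zero-inflated Poisson model
with a small mean, extra zeros look much like Poisson zeros. In a mixed model,
the scores for variances and covariances can be almost linearly dependent:
\citet{SEb} report a multiple correlation of $0.997$ in a longitudinal study.
In their simulations, the usual profile score interval with nominal level $0.95$
has coverage as low as $0.448$. This paper concerns the distribution of the
profile score statistic in such settings.

Write $\theta=(\psi,\lambda)\in\Theta\subseteq\R^d$, with interest parameter
$\psi\in\R^{d_1}$, nuisance parameter $\lambda\in\R^{d_2}$ and $d=d_1+d_2$. The
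$n$th model has log-likelihood $\ell_n$, score $S_n=(S_{n\psi},S_{n\lambda})$,
expected information $\I_n$ and efficient information
$\bar\I_n=\I_{n\psi\psi}-\I_{n\psi\lambda}\I_{n\lambda\lambda}^{-1}\I_{n\lambda\psi}$.
Functions written without an argument are evaluated at the true parameter
$\theta_n=(\psi_n,\lambda_n)$. Let $\hat\lambda_n(\psi)$ maximize
$\ell_n(\psi,\cdot)$ over $\Lambda(\psi)=\{\lambda:(\psi,\lambda)\in\Theta\}$,
and put $\hat\theta_n=\{\psi,\hat\lambda_n(\psi)\}$. The statistic and its
confidence region are
\[
 \hat R_n(\psi)=\bar\I_n(\hat\theta_n)^{-1/2}S_{n\psi}(\hat\theta_n),\qquad
 C_n(\alpha)=\{\psi:\|\hat R_n(\psi)\|^2\le q_\alpha\},
\]
where $q_\alpha$ is the upper $\alpha$-quantile of $\chi^2_{d_1}$. Near the
boundary, $\hat R_n(\psi_n)$ need not have a limit. \citet{SEa}, henceforth SE,
compare it with
\begin{equation}\label{eq:Rstar}
 R_n^*=Z_\psi+B_n\{Z_\lambda-\Pi_n(Z_\lambda)\},\qquad
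 B_n=\bar\I_n^{-1/2}\I_{n\psi\lambda}\I_{n\lambda\lambda}^{-1/2},
\end{equation}
where $Z=(Z_\psi,Z_\lambda)\sim\rN_d(0,I_d)$ and $\Pi_n$ projects onto
$\cH_n=\I_{n\lambda\lambda}^{1/2}\{\Lambda(\psi_n)-\lambda_n\}$. Their Theorem~5
says that the two variables give asymptotically the same probability to all
convex sets, and their Corollary~1 deduces that
\begin{equation}\label{eq:goal}
 \sup_{\alpha\in(0,1)}\bigl|\pr\{\psi_n\in C_n(\alpha)\}-\pr(\|R_n^*\|^2\le q_\alpha)\bigr|\to0 .
\end{equation}
They assume that $\Lambda(\psi_n)$ is convex and, in their Assumption~6, that
\[
 b_n=\|B_n\|=|\kappa_n|(1-\kappa_n^2)^{-1/2}
\]
is bounded. Here $\kappa_n$ is the largest canonical correlation between the two
scores and matrix norms are spectral. Their chi-squared limits for other score
statistics need no such bound, and it is natural to ask whether
\eqref{eq:goal} does.

Limits that involve projections of normal vectors go back to \citet{Chernoff},
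\citet{Geyer} and \citet{Andrews}. \citet{Drton} treats semi-algebraic
hypotheses at a fixed parameter, and \citet{Mitchell} approximate likelihood
ratio statistics near singularities by distributions that change with $n$. More
recently, \citet{Lee} describe constrained estimators in rectangular cones, and
\citet{Fry} extends the uniformly valid tests of \citet{Ketz} to general compact
sets. Both take the limiting information to be nonsingular. For a one-step
nuisance estimator, \citet[Proposition~2]{SEb} let $b_n$ grow, provided its
product with a measure of non-normality vanishes. Such a product arises because
$B_n$ multiplies every error in the nuisance score.

We show that this multiplication can often be avoided, and exactly when it
cannot. First, the optimality of $\hat\lambda_n$ gives an exact representation of
$\hat R_n$ as the function in \eqref{eq:Rstar}, evaluated at a slightly perturbed
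normal vector (Proposition~\ref{prop:prim}). If the perturbation has size
$\eps_n$, Theorem~\ref{thm:main} bounds the left side of \eqref{eq:goal} by a
constant times
\[
 \begin{array}{ll}
 \eps_n & \text{if $\Theta$ is semi-algebraic, or $\Lambda(\psi_n)$ is convex and $d_2\le2$,}\\[2pt]
 \eps_n(1+b_n^{1/2}) & \text{if $\Lambda(\psi_n)$ is closed and convex,}\\[2pt]
 \eps_n(1+b_n) & \text{if $\Lambda(\psi_n)$ is closed.}
 \end{array}
\]
The first line covers sign and order constraints, simplices, positive
semidefinite matrices, and nonconvex rank or sparsity constraints. The last bound
holds for the probabilities of all convex sets and contains Theorem~5 of SE.

Second, Theorem~\ref{thm:lower} gives lower bounds that match the last two lines.
As a result, Assumption~6 can be deleted from Corollary~1 of SE if and only if
$d_2\le2$. It can be deleted from their Theorem~5 if and only if, in addition,
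$d_1=1$.

Third, Proposition~\ref{prop:lf} gives valid least favorable critical values in
the sense of \citet{AG}. The corresponding result of SE, their Proposition~7, is
one-sided and requires $d_1=d_2=1$ and bounded $b_n$. In the setting of the first
line above, ours needs none of these restrictions.

Section~\ref{sec:examples} verifies the conditions in two models in which
$|\kappa_n|$ can tend to one.

\section{Uniform approximations for profile scores}\label{sec:general}

\subsection{Model and statistics}

\begin{assumption}\label{as:basic}
The matrix $\I_n(\theta_n)$ is invertible and the set $\Lambda(\psi_n)$ is closed.
\end{assumption}

Let $\Pi_n(w)$ be the point of $\cH_n$ nearest to $w$, with ties broken
lexicographically. Ties occur only on a Lebesgue null set. Define
\[
 V_n(w)=w-\Pi_n(w),\qquad f_n(z)=z_\psi+B_nV_n(z_\lambda),
\]
so that $R_n^*=f_n(Z)$. We follow SE in standardizing the efficient and nuisance
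scores. Let $W_n(\theta)$ have the blocks
\[
 W_{n\psi}(\theta)=\bar\I_n^{-1/2}\{S_{n\psi}(\theta)-\I_{n\psi\lambda}\I_{n\lambda\lambda}^{-1}S_{n\lambda}(\theta)\},
 \qquad W_{n\lambda}(\theta)=\I_{n\lambda\lambda}^{-1/2}S_{n\lambda}(\theta).
\]
Block multiplication shows that $W_n(\theta)=O_n\I_n^{-1/2}S_n(\theta)$ for an
orthogonal matrix $O_n$. At $\psi=\psi_n$,
\begin{equation}\label{eq:split}
 \hat R_n(\psi_n)=\hat A_n\{W_{n\psi}(\hat\theta_n)+B_nW_{n\lambda}(\hat\theta_n)\},\qquad
 \hat A_n=\bar\I_n(\hat\theta_n)^{-1/2}\bar\I_n^{1/2}.
\end{equation}
The statistic is set to zero when it is undefined. Let $\pi_n$ be the Prokhorov
distance between the law of $\I_n^{-1/2}S_n(\theta_n)$, or equivalently that of
$W_n(\theta_n)$, and $\rN_d(0,I_d)$. By the theorem of \citet{Strassen}, two laws
at Prokhorov distance $\pi$ have a coupling under which the variables differ by
more than $\pi$ with probability at most $\pi$.

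\subsection{Error bounds and coverage}

The following condition defines $\eps_n>0$.

\begin{assumption}\label{as:couple}
Some probability space carries a copy of $\hat R_n(\psi_n)$, a vector
$Z\sim\rN_d(0,I_d)$, a random vector $Z'$ and a random matrix $A$ such that, with
probability at least $1-\eps_n$,
\[
 \hat R_n(\psi_n)=Af_n(Z'),\qquad \|Z'-Z\|\le\eps_n,\qquad \|A-I_{d_1}\|\le\eps_n .
\]
\end{assumption}

Section~\ref{sec:prim} derives it from conditions on the likelihood. It also
follows from the hypotheses of Theorem~5 of SE other than Assumption~6. In our
notation, their Assumptions 1--4 and $5''$ consist of Assumption~\ref{as:basic},
convexity of $\Lambda(\psi_n)$, and
\begin{equation}\label{eq:SE}
\begin{gathered}
 \pi_n\to0,\qquad \hat A_n^\T\hat A_n-I_{d_1}=o_p(1),\qquad
 W_{n\psi}(\hat\theta_n)-W_{n\psi}(\theta_n)=o_p(1),\\
 B_n[W_{n\lambda}(\hat\theta_n)-V_n\{W_{n\lambda}(\theta_n)\}]=o_p(1).
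\end{gathered}
\end{equation}

\begin{lemma}\label{lem:SE}
If Assumption~\ref{as:basic} and \eqref{eq:SE} hold, then
Assumption~\ref{as:couple} holds with $\eps_n\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:split} and \eqref{eq:SE}, $\hat R_n(\psi_n)=\hat A_nf_n(Z')$ with
$Z'=W_n(\theta_n)+(o_p(1),0)$. Lemma~\ref{lem:sqrt} gives
$\hat A_n-I_{d_1}=o_p(1)$, and Strassen's theorem provides $Z$.
\end{proof}

Let $\mathcal C$ be the class of convex Borel subsets of $\R^{d_1}$. Let
$\mathcal B=\mathcal C$ if $d_1=1$, and otherwise let $\mathcal B$ consist of the
closed balls centered at the origin. For either class $\mathcal F$, put
\[
 \Delta_n(\mathcal F)=\sup_{C\in\mathcal F}\bigl|\pr\{\hat R_n(\psi_n)\in C\}-\pr(R_n^*\in C)\bigr|.
\]
The left side of \eqref{eq:goal} is at most $\Delta_n(\mathcal B)$. A set is
semi-algebraic if it is a finite union of sets defined by finitely many
polynomial equations and inequalities.

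\begin{theorem}\label{thm:main}
If Assumptions \ref{as:basic} and \ref{as:couple} hold, then
\begin{enumerate}
\item[(i)] $\Delta_n(\mathcal B)\le c\,\eps_n$ if $\Theta$ is semi-algebraic, or if
$\Lambda(\psi_n)$ is convex and $d_2\le2$;
\item[(ii)] $\Delta_n(\mathcal B)\le 7d_1d\,\eps_n(1+b_n^{1/2})$ if $\Lambda(\psi_n)$ is convex; and
\item[(iii)] $\Delta_n(\mathcal C)\le c\,\eps_n(1+b_n)$ in every case.
\end{enumerate}
The constant $c$ depends only on $d$, except that in the semi-algebraic case of
(i) it also depends on $\Theta$.
\end{theorem}

The proof is given in Appendix~\ref{app:general}. In the spirit of \citet{BT}, it
bounds the probability that $Z$ is within $\eps_n$ of the boundary of
$f_n^{-1}(C)$. The square root in (ii) comes from firm nonexpansiveness of $V_n$:
any perturbation of size $\eps_n$ changes a coordinate of $f_n$ by no more than
does one fixed shift of size $\eps_n(1+b_n^{1/2})$. The proof of (i) also applies
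when $\Theta$ is definable in an o-minimal expansion of the real field, which
allows constraints involving the exponential function.

For $v\in\R$, let $G(v)=\pr(\|Z_\psi+ve_1\|^2\le q_\alpha)$, where $e_j$ is the
$j$th coordinate vector. The function $G$ is even, Lipschitz and strictly
decreasing on $[0,\infty)$, and $G(0)=1-\alpha$.

\begin{corollary}\label{cor:unif}
Suppose that $\Theta$ is semi-algebraic, or that $d_2\le2$ and every
$\Lambda(\psi)$ is convex. Let $K_n\subseteq\Theta$. If Assumptions
\ref{as:basic} and \ref{as:couple} hold with $\eps_n\to0$ along every sequence
$\theta_n\in K_n$, then \eqref{eq:goal} holds uniformly over $\theta_n\in K_n$.
Along any such sequence, the upper limit of the coverage of $C_n(\alpha)$ is at
most $1-\alpha$, and the coverage tends to $1-\alpha$ if and only if
$B_nV_n(Z_\lambda)\to0$ in probability.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(i) along a sequence that comes within $1/n$ of the
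supremum over $K_n$. The other claims follow because
$\pr(\|R_n^*\|^2\le q_\alpha)=\E\,G\{\|B_nV_n(Z_\lambda)\|\}$.
\end{proof}

\subsection{Conditions on the observed information}\label{sec:prim}

When $b_n$ diverges, the last condition in \eqref{eq:SE} requires the nuisance
score to be approximated with increasing accuracy. Assumption~\ref{as:couple}
holds under conditions that do not involve $b_n$.

Let $\tilde\Lambda_n\supseteq\Lambda(\psi_n)$ be a convex set on which
$\ell_n(\psi_n,\cdot)$ and $S_n(\psi_n,\cdot)$ are continuously differentiable,
with $S_{n\lambda}$ the gradient of $\ell_n(\psi_n,\cdot)$. If $\Lambda(\psi_n)$
is convex, it can itself serve as $\tilde\Lambda_n$. Write
$\mathcal J_{n\cdot\lambda}=-\partial S_n/\partial\lambda^\T$, let
$\I_{n\cdot\lambda}$ be the last $d_2$ columns of $\I_n$, and define
\begin{gather*}
 \delta_n(r)=\sup\bigl\|\I_n^{-1/2}\{\mathcal J_{n\cdot\lambda}(\psi_n,\lambda)-\I_{n\cdot\lambda}\}\I_{n\lambda\lambda}^{-1/2}\bigr\|,\\
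 \hat\delta_n=\|\I_n^{-1/2}\I_n(\hat\theta_n)\I_n^{-1/2}-I_d\|,\qquad
 \hat h_n=\I_{n\lambda\lambda}^{1/2}\{\hat\lambda_n(\psi_n)-\lambda_n\}.
\end{gather*}
The supremum is over $\lambda\in\tilde\Lambda_n$ with
$\|\I_{n\lambda\lambda}^{1/2}(\lambda-\lambda_n)\|\le r$.

\begin{proposition}\label{prop:prim}
Let $r\ge1$ and $0<\delta\le1/4$. If Assumption~\ref{as:basic} holds and, with
probability at least $1-\eta$,
\[
 \|W_n(\theta_n)\|\le r,\qquad\|\hat h_n\|\le r,\qquad\delta_n(6r)\le\delta,\qquad\hat\delta_n\le\delta,
\]
then Assumption~\ref{as:couple} holds with $\eps_n=\pi_n+\eta+6d_1^{1/2}r\delta$.
In particular, it holds with $\eps_n\to0$ if
\begin{equation}\label{eq:reg}
 \pi_n\to0,\quad\hat h_n=O_p(1),\quad\hat\delta_n=o_p(1),\quad\delta_n(r)=o_p(1)\ \text{for every } r.
\end{equation}
\end{proposition}

Conditions of the form \eqref{eq:reg} appear in Theorem~3 of SE, together with an
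extended nuisance set that is large on the information scale. No such set is
needed here.

\section{Lower bounds and least favorable critical values}\label{sec:lower}

The next result shows that the dependence on $b_n$ in Theorem~\ref{thm:main}
cannot be improved. Write
$D_n(\alpha)=|\pr\{\psi_n\in C_n(\alpha)\}-\pr(\|R_n^*\|^2\le q_\alpha)|$.

\begin{theorem}\label{thm:lower}
Fix $d_1$, $d_2$ and $\alpha$. There are $c>0$ and $L_0$ with the following
property. If $L\ge L_0$ and $0<\eps<1$, then each of the statements below is true
of some model that satisfies Assumptions \ref{as:basic} and \ref{as:couple} with
$\eps_n=\eps$ and $b_n\le L$.
\begin{enumerate}
\item[(i)] For $d_2\ge3$: $\Lambda(\psi_n)$ is a convex polytope and
$D_n(\alpha)\ge c\min(1,\eps L^{1/2})$.
\item[(ii)] For any $d_1$ and $d_2$: $D_n(\alpha)\ge c\min(1,\eps L)$.
\item[(iii)] For $d_1\ge2$: $\Theta=\R^{d_1}\times[0,1]^{d_2}$ and
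$\Delta_n(\mathcal C)\ge c\min(1,\eps L)$.
\end{enumerate}
With $\eps=1/n$ and $L=n^2$, the models in (i) and (iii) also satisfy
\eqref{eq:SE}.
\end{theorem}

Part (iii) explains why the first two parts of Theorem~\ref{thm:main} are stated
for $\mathcal B$. Estimating the efficient information rotates the statistic
slightly, and when $\|\hat R_n\|$ is of order $b_n$, a slight rotation can move it
across a hyperplane. The polytope in (i) has many facets that are alternately
parallel and almost parallel to the direction picked out by $B_n$. It is modeled
on convex bodies with long shadow boundaries \citep{Zam}. Its number of facets
grows with $L$, as Theorem~\ref{thm:main}(i) requires. Nuisance sets that change
with $n$ fit into a single $\Theta$ as its slices at distinct values $\psi_n$,
after a translation of $\psi$.

Independent sampling does not prevent the approximation from failing.

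\begin{proposition}\label{prop:iid}
There are models for $n$ independent and identically distributed observations,
with $d_1=1$, $d_2=3$ and compact convex nuisance sets, that satisfy
Assumption~\ref{as:basic} and \eqref{eq:reg}, and in which $R_n^*$ is
asymptotically standard normal but $\pr\{\psi_n\in C_n(\alpha)\}\to0$.
\end{proposition}

We do not determine the rate of growth of $b_n$ at which failure first occurs for
such samples. It may be faster than the rate in Theorem~\ref{thm:lower}(i), which
is optimal over all models satisfying Assumption~\ref{as:couple}.

We turn to critical values. For a positive definite matrix $\I$ and
$\theta\in\Theta$, let $R^*(\I,\theta)$ be \eqref{eq:Rstar} computed from $\I$ and
$\theta$ in place of $\I_n$ and $\theta_n$. Let $c_\alpha(\I,\psi)$ be the
supremum, over $\lambda\in\Lambda(\psi)$, of the $(1-\alpha)$-quantile of
$\|R^*\{\I,(\psi,\lambda)\}\|$.

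\begin{proposition}\label{prop:lf}
If the hypotheses of Corollary~\ref{cor:unif} hold and $\hat\delta_n=o_p(1)$
along every sequence $\theta_n\in K_n$, then
\[
 \limsup_{n\to\infty}\ \sup_{\theta\in K_n}\ \sup_{\alpha\in(0,1)}
 \Bigl(\pr_\theta\bigl[\|\hat R_n(\psi)\|>c_\alpha\{\I_n(\hat\theta_n),\psi\}\bigr]-\alpha\Bigr)\le0 .
\]
When $d_1=1$, the same is true of the one-sided test obtained by omitting the
norms from the statistic and from the definition of $c_\alpha$.
\end{proposition}

The proofs for this section are in Appendix~\ref{app:lower}.

\section{Examples}\label{sec:examples}

\subsection{Zero-inflated Poisson model}

Let $Y_1,\dots,Y_n$ be independent, each equal to zero with probability $\lambda$
and otherwise Poisson with mean $\psi$, and let $\Theta=(0,\infty)\times[0,1]$.
SE treat compact sets of parameters, on which $\psi$ is bounded away from zero.
As $\psi\to0$, the correlation between the scores tends to $-1$, and
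$b_n\sim(2/\psi)^{1/2}$.

\begin{proposition}\label{prop:zip}
If $\bar\psi<\infty$, $m_n\to\infty$ and
$K_n=\{\theta\in\Theta:\psi\le\bar\psi,\ n(1-\lambda)\psi^2\ge m_n\}$, then the
hypotheses of Corollary~\ref{cor:unif} and Proposition~\ref{prop:lf} hold.
\end{proposition}

The lower bound in $K_n$ asks only that the expected number of counts larger than
one diverge. Suppose $\lambda_n=0$, $\psi_n\to0$ and $n\psi_n^2\to\infty$. Then
$\cH_n$ tends to $[0,\infty)$, and $|R_n^*|$ diverges on $\{Z_\lambda<0\}$. The
coverage of $C_n(\alpha)$ therefore tends to $(1-\alpha)/2$, while the test of
Proposition~\ref{prop:lf} keeps its level.

\subsection{Constrained logistic regression}

Let $Y_1,\dots,Y_n$ be independent binary responses with log-odds
$x_i^\T\theta$, and put $\tau_n=\max_i\|\I_n^{-1/2}x_i\|$. At given success
probabilities, $\tau_n$ depends only on the column space of the design matrix. It
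can thus be of order $n^{-1/2}$ however collinear the columns are.

\begin{proposition}\label{prop:logit}
If Assumption~\ref{as:basic} holds and $\tau_n\le1/2$, then
Assumption~\ref{as:couple} holds with $\eps_n=c\,\tau_n\log(1/\tau_n)$, where $c$
depends only on $d$.
\end{proposition}

Suppose $\tau_n=O(n^{-1/2})$. Under sign, order or sparsity constraints, the error
in \eqref{eq:goal} is then $O(n^{-1/2}\log n)$ for every value of $\kappa_n$.
Under arbitrary closed convex constraints, it vanishes as long as
$(1-\kappa_n^2)n^2/(\log n)^4\to\infty$.

\appendix
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\section{Proofs}

We drop the subscript $n$ and write $\hat R$ for $\hat R_n(\psi_n)$. The standard
normal law and density, in any dimension, are $\gamma$ and $\phi$, and $\Phi$ is
the univariate distribution function. The value of $c$ may change from line to
line.

\subsection{Proofs for Section \ref{sec:general}}\label{app:general}

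The bounds in Theorem~\ref{thm:main} are trivial for $\eps>1/4$, so assume
$\eps\le1/4$. Since $0\in\cH$, we have $\|V(w)\|\le\|w\|$. The function
\[
 \Psi(w)=\max_{h\in\cH}(w^\T h-\|h\|^2/2)
\]
is convex, satisfies $0\le\Psi(w)\le\|w\|^2/2$, and has subgradient $\Pi(w)$ at
$w$. Hence $\Pi$ is monotone: $\{\Pi(w)-\Pi(w')\}^\T(w-w')\ge0$. If $\cH$ is
convex, then $\Pi$ is 1-Lipschitz and $V$ is firmly nonexpansive
\citep[Chapter~4]{BC}, that is,
\begin{equation}\label{eq:firm}
 \|V(w)-V(w')\|^2\le\{V(w)-V(w')\}^\T(w-w').
\end{equation}
For $C\subseteq\R^{d_1}$, let $\cN(C)$ be the set of $z\in\R^d$ such that the
closed ball of radius $\eps$ about $z$ meets both $f^{-1}(C)$ and its complement.

\begin{lemma}\label{lem:scale}
For $0<s<1$, let $T_s(z)=\{sz_\psi,\ sz_\lambda+(1-s)\Pi(z_\lambda)\}$. Then
$f(T_sz)=sf(z)$, and the total variation distance between the laws of $sR^*$ and
$R^*$ is at most $5d(1-s)/2$. If $\cH$ is convex, then $T_s$ is 1-Lipschitz and
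$\pr(T_sZ\in F)\le s^{-d}\gamma(F)$ for every Borel set $F$.
\end{lemma}

\begin{proof}
The point $sw+(1-s)\Pi(w)$ lies between $w$ and $\Pi(w)$, so its only nearest
point in $\cH$ is $\Pi(w)$. This gives $f(T_sz)=sf(z)$. By monotonicity,
$\|T_sz-T_sz'\|\ge s\|z-z'\|$. Taking preimages under $T_s$ therefore multiplies
Lebesgue measure by at most $s^{-d}$, and
\begin{equation}\label{eq:push}
 s^d\int1_F(T_sz)\,\phi(T_sz)\dd z\le\gamma(F).
\end{equation}
Since $\|T_sz-z\|\le(1-s)\|z\|$, we have
$\phi(T_sz)\ge\phi(z)\{1-3(1-s)\|z\|^2/2\}$. Thus
\[
 \pr(T_sZ\in F)-\gamma(F)\le1-s^d+3d(1-s)/2\le5d(1-s)/2 ,
\]
and $F=f^{-1}(C)$ gives the total variation bound. If $\cH$ is convex, $T_s$ is
1-Lipschitz and fixes the origin. Then $\phi(T_sz)\ge\phi(z)$, and
\eqref{eq:push} gives the last claim.
\end{proof}

\begin{lemma}\label{lem:half}
If $\cH$ is convex and $C$ is a closed half-space, then
$\gamma\{\cN(C)\}\le\eps(1+b^{1/2})$.
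\end{lemma}

\begin{proof}
Let $C=\{x:e^\T x\le t\}$ with $\|e\|=1$. Write $g=e^\T f$ and $B^\T e=a\nu$, where
$0\le a\le b$ and $\|\nu\|=1$. Put $s=\eps a^{1/2}/2$ and
$m=\{(\eps+s)e,\ s\nu\}$, so that $\|m\|\le\eps(1+b^{1/2})$.

Let $\|z'-z\|\le\eps$ and $y=V(z_\lambda+s\nu)-V(z_\lambda')$. By
\eqref{eq:firm}, $\|y\|^2\le s\nu^\T y+\eps\|y\|$, so $s\nu^\T y\ge-\eps^2/4$. By
the choice of $s$, this means $a\nu^\T y\ge-s$, which is also true when $a=0$.
Hence
\[
 g(z+m)-g(z')=e^\T(z_\psi-z_\psi')+\eps+s+a\nu^\T y\ge0 .
\]
The same inequality for the points $z'-m$ and $z-m$ gives $g(z-m)\le g(z')$. In
particular $g(z-m)\le g(z+m)$, and
$\cN(C)\subseteq\{z:g(z-m)\le t<g(z+m)\}$. The last set has probability
\[
 \pr\{g(Z-m)\le t\}-\pr\{g(Z+m)\le t\}\le2\Phi(\|m\|)-1\le\|m\|,
\]
because $2\Phi(\|m\|)-1$ is the total variation distance between the laws of
$Z-m$ and $Z+m$.
\end{proof}

\begin{lemma}\label{lem:ball}
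If $\cH$ is convex and $\gamma\{\cN(C)\}\le\omega$ for all closed half-spaces $C$,
then $\gamma\{\cN(C_t)\}\le2d_1(d+1)\omega$ for every ball
$C_t=\{x:\|x\|\le t\}$ with $t>0$.
\end{lemma}

\begin{proof}
Write $p(t)=\gamma\{\cN(C_t)\}$. Because $T_s$ is 1-Lipschitz and
$f\circ T_s=sf$, it maps $\cN(C_t)$ into $\cN(C_{st})$. Lemma~\ref{lem:scale}
gives $p(st)\ge s^dp(t)$, and so
\[
 \frac{t\,p(t)}{d+1}\le\int_0^tp(u)\dd u=\E\operatorname{osc}\min(\|f\|,t).
\]
Here $\operatorname{osc}$ is the maximum minus the minimum over the closed
$\eps$-ball about $Z$, and the equality is Fubini's theorem. Let $\bar f_j$ be the
$j$th coordinate of $f$ truncated to $[-t,t]$. Then
$\min(\|f\|,t)=\min(\|\bar f\|,t)$, whose oscillation is at most
$\sum_j\operatorname{osc}\bar f_j$. A second use of Fubini's theorem gives
\[
 \E\operatorname{osc}\bar f_j=\int_{-t}^t\gamma[\cN(\{x:x_j\le u\})]\dd u\le2t\omega ,
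\]
and the claim follows by summing over $j$.
\end{proof}

The next lemma bounds neighborhoods by counting intervals on lines, a familiar
device in tame geometry \citep{YC}. A point counts as an interval.

\begin{lemma}\label{lem:lines}
\textup{(a)} If $\Theta$ is semi-algebraic, there is a $c$ depending only on
$\Theta$ such that $\gamma\{\cN(C)\}\le c\eps$ for all closed balls and
half-spaces $C$. \textup{(b)} If $\cH$ is convex and $d_2\le2$, then
$\gamma\{\cN(C)\}\le4d\eps$ for all closed half-spaces $C$.
\end{lemma}

\begin{proof}
Fix an orthonormal basis $u_1,\dots,u_d$. Let $E_0$ be $f^{-1}(C)$ or its
complement, and let $E_j=E_{j-1}+[-\eps,\eps]u_j$. Suppose that, for both choices
of $E_0$ and every $j$, each line parallel to $u_j$ meets $E_{j-1}$ in at most $k$
intervals. Then it meets $E_j\setminus E_{j-1}$ in a set of length at most
$2k\eps$, so $\gamma(E_j\setminus E_{j-1})\le k\eps$. The two sets
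$E_d\setminus E_0$ cover $\cN(C)$. Hence $\gamma\{\cN(C)\}\le2dk\eps$, and it
remains to find $k$.

(a) Use the coordinate basis. Regard $\theta_n$, $\I_{\lambda\lambda}^{1/2}$, $B$,
$\eps$, the parameters of $C$ and the base point of the line as free real
parameters. The intersection of the line with $E_{j-1}$ is described by a
first-order formula in these parameters and $\Theta$, since $\cH$, $\Pi$ and
Minkowski sums are. By the Tarski--Seidenberg theorem, the intersections are the
fibers of a single semi-algebraic set. Such fibers have a uniformly bounded
number of connected components \citep[Chapters 2 and 3]{vdD}.

(b) Use the notation $e$, $a$, $\nu$ and $g$ from the proof of
Lemma~\ref{lem:half}. The function $g$ is monotone along every direction in the
$\psi$-space, and along $\nu$ by \eqref{eq:firm}. For each of these directions,
$E_0$ is therefore invariant under translation by a half-line. Minkowski sums
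preserve this property, so $k=1$ for these directions.

If $d_2=2$, one direction is left, namely the one orthogonal to $\nu$ in the
$\lambda$-space, and we take it as $u_1$. Choose coordinates in which $\nu=e_1$.
We claim that, for $t\ge0$, the set $\{V_1\le t\}$ meets each line parallel to
$e_2$ in an interval. Suppose $V_1(w)>t$, and pick $\sigma=\pm1$ with
$\sigma V_2(w)\ge0$. Let $w'=w+\sigma se_2$ with $s>0$, and $y=\Pi(w')-\Pi(w)$.
Monotonicity gives $\sigma y_2\ge0$, and the variational inequality for the
projection gives $V(w)^\T y\le0$. Thus $V_1(w)y_1\le-V_2(w)y_2\le0$, so $y_1\le0$
and $V_1(w')=V_1(w)-y_1>t$. Every point of $\{V_1>t\}$ on the line is therefore
the start of a half-line inside that set, which proves the claim.

Replacing $\nu$ by $-\nu$ shows that $\{V_1\ge t\}$ meets the line in an interval
when $t\le0$. For $t<0$, so does $\{V_1>t\}$, as an increasing union of such sets.
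Hence one of the two choices of $E_0$ meets the line in an interval, and we can
take $k=2$.
\end{proof}

\begin{lemma}\label{lem:osc}
There is a Borel function $\rho$ with $\E\rho(Z_\lambda)\le c\eps$ such that
$\|\Pi(w')-\Pi(w)\|\le\rho(w)$ whenever $\|w'-w\|\le\eps$. The constant depends
only on $d_2$.
\end{lemma}

\begin{proof}
Let $a=2d_2^{1/2}\eps$ and
$\rho(w)=\eps^{-1}\sum_j\{\Psi(w+ae_j)+\Psi(w-ae_j)-2\Psi(w)\}$. The function
$\Psi_0(x)=\Psi(w+x)-\Psi(w)-\Pi(w)^\T x$ is convex and nonnegative, and it has
subgradient $y=\Pi(w')-\Pi(w)$ at $w'-w$. If $y\ne0$, the point
$x=w'-w+\eps y/\|y\|$ satisfies $\Psi_0(x)\ge\eps\|y\|$. As $\|x\|\le2\eps$, it
lies in the convex hull of the points $\pm ae_j$. Hence
$\Psi_0(x)\le\sum_j\{\Psi_0(ae_j)+\Psi_0(-ae_j)\}=\eps\rho(w)$. Moving the shifts
to the normal density and using $0\le\Psi(w)\le\|w\|^2/2$,
\[
 \eps\,\E\rho(Z_\lambda)=2\sum_j\E\bigl[\Psi(Z_\lambda)\{e^{-a^2/2}\cosh(aZ_{\lambda j})-1\}\bigr]
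 \le\sum_j\E\bigl[\|Z_\lambda\|^2\{\cosh(aZ_{\lambda j})-1\}\bigr],
\]
which is at most $c\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the space of Assumption~\ref{as:couple}, with $R^*=f(Z)$. Let
$\mathcal E$ be the event in that assumption.

For (i) and (ii), let $\mathcal B_0$ consist of the half-lines $(-\infty,t]$ if
$d_1=1$, and of the balls $C_t$ with $t>0$ otherwise. Put
$\omega=\sup_{C\in\mathcal B_0}\gamma\{\cN(C)\}$ and fix $C\in\mathcal B_0$. On
$\mathcal E$, the event $\hat R\in C$ is implied by $f(Z')\in s_-C$ and implies
$f(Z')\in s_+C$, where $s_-$ and $s_+$ are the numbers $(1\pm\eps)^{-1}$ in a
suitable order. Replacing $Z'$ by $Z$ changes these events only when
$Z\in\cN(s_\pm C)$. By Lemma~\ref{lem:scale}, $\pr(R^*\in s_\pm C)$ is within
$5d\eps/2$ of $\pr(R^*\in C)$. Therefore
\[
 |\pr(\hat R\in C)-\pr(R^*\in C)|\le\eps+\omega+5d\eps/2 .
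\]
Taking differences and monotone limits extends this to $\mathcal B$, at the cost
of a factor of two when $d_1=1$. Part (i) now follows from Lemmas \ref{lem:ball}
and \ref{lem:lines}. For (ii), Lemmas \ref{lem:half} and \ref{lem:ball} bound
$\Delta(\mathcal B)/\{\eps(1+b^{1/2})\}$ by $4+5d$ if $d_1=1$, and by
$1+2d_1(d+1)+5d/2$ otherwise. Both are at most $7d_1d$.

For (iii), we use that $\pr\{\dist(Z_\psi,\partial C)\le t\}\le ct$ for all convex
$C$ and $t>0$ \citep[Proposition~1.1 and Theorem~1.2]{Raic}. On the shell
$j-1\le\|x\|<j$, the density of $Z_\psi$ is at most $2^{d_1}e^{-3(j-1)^2/8}$ times
that of $2Z_\psi$. Summing over $j\ge1$ gives
\begin{equation}\label{eq:shell}
 \pr\{\dist(Z_\psi,\partial C)\le t+\eps\|Z_\psi\|\}\le c(t+\eps).
\end{equation}
On $\mathcal E$ we have $\hat R-R^*=(A-I_{d_1})f(Z')+f(Z')-f(Z)$. By
Lemma~\ref{lem:osc},
\[
 \|\hat R-R^*\|\le\eps\|Z_\psi\|+Y,\qquad Y=2\eps+b\{\eps(\|Z_\lambda\|+2)+\rho(Z_\lambda)\},
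\]
and $\E Y\le c\eps(1+b)$. If exactly one of $\hat R$ and $R^*$ belongs to $C$,
then $\dist(R^*,\partial C)\le\|\hat R-R^*\|$. Conditioning on $Z_\lambda$ and
applying \eqref{eq:shell} to $C-BV(Z_\lambda)$ gives
$\Delta(\mathcal C)\le\eps+c(\E Y+\eps)$.
\end{proof}

\begin{lemma}\label{lem:sqrt}
If $P$ and $Q$ are symmetric $d_1\times d_1$ matrices, $P$ is positive definite
and $\|P^{-1/2}QP^{-1/2}-I_{d_1}\|\le\delta<1$, then
$\|Q^{-1/2}P^{1/2}-I_{d_1}\|\le\{d_1/(1-\delta)\}^{1/2}\delta$.
\end{lemma}

\begin{proof}
The matrix $Q$ is positive definite. Let $x_i$ and $y_j$ be orthonormal
eigenvectors of $Q$ and $P$, with eigenvalues $q_i^2$ and $p_j^2$, and let
$t_{ij}=p_j/q_i>0$. In these bases, $Q^{-1/2}P^{1/2}-I_{d_1}$ has entries
$(t_{ij}-1)x_i^\T y_j$, and $Q^{-1/2}P^{1/2}(I_{d_1}-P^{-1/2}QP^{-1/2})$ has
entries $(t_{ij}-1/t_{ij})x_i^\T y_j$. Since $|t-1|\le|t-1/t|$, the Frobenius norm
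of the first matrix is at most that of the second. The latter is at most
$(1-\delta)^{-1/2}d_1^{1/2}\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prim}]
Regard $\ell$ and $W$ at $\psi_n$ as functions of
$h=\I_{\lambda\lambda}^{1/2}(\lambda-\lambda_n)$, so that $\nabla\ell=W_\lambda$.
Work on the event in the statement. We have
$O\I^{-1/2}\I_{\cdot\lambda}\I_{\lambda\lambda}^{-1/2}=[0,I_{d_2}]^\T$. Hence the
derivative of $W$ is within $\delta$ of $-[0,I_{d_2}]^\T$ on the part of the
convex domain where $\|h\|\le6r$. It follows that
\begin{equation}\label{eq:lin}
 \|W(\hat h)+(0,\hat h)-W(0)\|\le\delta r,\qquad\|W(\hat h)\|\le9r/4 .
\end{equation}

Let $v=W_\lambda(\hat h)$, $s=1/(1+2\delta)$ and $w=\hat h+sv$. We show that
$\Pi(w)=\hat h$. Any $h\in\cH$ with $\|h-w\|\le\|\hat h-w\|$ has
$\|h\|\le r+2\|v\|\le6r$. Since $\hat h$ is a maximizer, Taylor's theorem gives
\[
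 0\ge\ell(h)-\ell(\hat h)\ge v^\T(h-\hat h)-(1+\delta)\|h-\hat h\|^2/2 .
\]
Consequently
\[
 0\ge\|h-w\|^2-\|\hat h-w\|^2=\|h-\hat h\|^2-2sv^\T(h-\hat h)\ge\{1-s(1+\delta)\}\|h-\hat h\|^2,
\]
which forces $h=\hat h$. Thus $V(w)=sv$, and \eqref{eq:split} becomes
\[
 \hat R=Af(Z'),\qquad A=s^{-1}\hat A,\qquad Z'=sW(\hat h)+(0,\hat h).
\]

By \eqref{eq:lin} and $1-s\le2\delta$, we have $\|Z'-W(0)\|\le6\delta r$. Next,
$(1-\delta)\I\preceq\I(\hat\theta)\preceq(1+\delta)\I$ in the Loewner order, and
Schur complements are monotone in that order. Lemma~\ref{lem:sqrt} therefore
applies with $P=\bar\I$ and $Q=\bar\I(\hat\theta)$, and it gives
$\|A-I_{d_1}\|\le4d_1^{1/2}\delta$. Coupling $W(0)$ with $Z$ by Strassen's theorem
proves the first claim.

Under \eqref{eq:reg}, fix a small $\eta>0$, take $r$ large and put
$\delta=\eta/r$. Then $\eps_n\le c\eta$ for all large $n$, which gives the second
claim.
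\end{proof}

\subsection{Proofs for Section \ref{sec:lower}}\label{app:lower}

Three of the four constructions use the following model. Let $\mu$ be a law on
$\R^{d_2}$ with cumulant generating function $k$. We observe
$X_0\sim\rN_{d_1}(\psi,I_{d_1})$ and an independent $X$ with density
$\exp\{\xi^\T x-k(\xi)\}$ with respect to $\mu$, where $\xi=\lambda+L\psi_1e_1$.
The true parameter is $\theta=0$. Differentiation gives
$S_\lambda=X-\nabla k(\xi)$ and $S_\psi=X_0-\psi+Le_1e_1^\T S_\lambda$. Hence
$\bar\I(\theta)=I_{d_1}$ for all $\theta$, and
\begin{equation}\label{eq:model}
 \hat R=X_0+L\{X-\nabla k(\hat\lambda)\}_1e_1,\qquad
 B=Le_1e_1^\T\{\nabla^2k(0)\}^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It is enough to take $d_2=3$ in (i) and $d_2=1$ in (ii) and (iii). Further
nuisance coordinates can be added as means, restricted to $[0,1]$, of independent
normal variables with unit variance. They affect neither $\hat R$ nor $R^*$. By
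decreasing $L$, we may take $L=N^2$ in (i) and $L=N$ in (ii), with $N$ a large
integer. Let $0<p\le1/2$. The implied constants below do not depend on $p$ or $N$.

(i) Write $x=(x_1,\bar x)\in\R\times\R^2$. For $j=1,\dots,2N$, let $u_j$ be the
unit vector at angle $\pi j/N$, and $u_j^\perp$ its rotation by a right angle. Let
$\eta=1/(4N^2)$, with $\eta_j=\eta$ for even $j$ and $\eta_j=0$ for odd $j$.
Define
\begin{gather*}
 \Lambda=\{x:|x_1|\le2,\ u_j^\T\bar x+\eta_jx_1\le1\text{ for all }j\},\\
 Q_j=\{w:|w_1|\le1,\ 2\le u_j^\T\bar w\le3,\ |\bar w^\T u_j^\perp|\le1/(4N)\}.
\end{gather*}
The polytope $\Lambda$ lies in the ball of radius $3$. The boxes $Q_j$ are
disjoint, lie in the ball of radius $4$, and have a common normal probability of
order $1/N$.

We first compute the projection onto $\Lambda$ of $w\in Q_j$. Its projection onto
the plane of the $j$th constraint is $x=w-t(\eta_j,u_j)$ with $1/2\le t\le3$. This
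point has $|x_1|\le2$ and $|u_j^\T\bar x-1|\le2\eta$. If $u_i$ makes the angle
$\pi l/N$ with $u_j$, where $1\le l\le N$, then
\[
 u_i^\T\bar x+\eta_ix_1\le\cos(\pi l/N)+\frac{\pi l}{4N^2}+4\eta
 \le1+\frac{-2l^2+\pi l/4+1}{N^2}\le1 .
\]
So $x\in\Lambda$, and $x$ is the projection onto $\Lambda$. Once we know that
$\cH=\Lambda$, this gives $LV_1=0$ on $Q_j$ for odd $j$ and $LV_1\ge1/8$ on $Q_j$
for even $j$.

Let $g=\sum_j(-1)^j1_{Q_j}$, and let $\mu$ have density $\phi(1+pg)$. Rotating
$\bar x$ by $\pi/N$ changes the sign of $g$. Its angular Fourier frequencies are
thus odd multiples of $N$, and $g\phi$ is orthogonal to all polynomials of degree
less than $N$. In particular, $\mu$ is a probability law with mean zero and
$\nabla^2k(0)=I_3$, so indeed $\cH=\Lambda$ and $b=L$. Expanding the exponential in
\[
 e^{k(\xi)}=e^{\|\xi\|^2/2}+p\int e^{\xi^\T x}g(x)\phi(x)\dd x
\]
shows that, uniformly in $\|\xi\|\le3$,
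\[
 \|\nabla k(\xi)-\xi\|\le cp\sum_{l\ge N-1}12^l/l!=O(pN^{-3}).
\]
The vector $X-\nabla k(\hat\lambda)$ is in the normal cone of $\Lambda$ at
$\hat\lambda$. It therefore equals $V(X')$, where
$X'=X+\hat\lambda-\nabla k(\hat\lambda)$. By \eqref{eq:model},
\begin{equation}\label{eq:Xprime}
 \hat R=f(X_0,X'),\qquad\|X'-X\|=O(pN^{-3}).
\end{equation}

To construct $Z$, note that $(X_1,\|\bar X\|)$ has the same law as under $\gamma$.
Given this pair, the angle $\vartheta$ of $\bar X$ has density $(1+pg)/(2\pi)$,
and $g$ integrates to zero over every arc of length $2\pi/N$. Replacing
$\vartheta$ by $\int_0^\vartheta(1+pg)$ makes the angle uniform and moves $X$ by at
most $8\pi p/N$. Thus Assumption~\ref{as:couple} holds with $\eps=O(p/N)$.

Finally, \eqref{eq:Xprime} and the Lipschitz continuity of $G$ and $V$ give
\begin{align*}
 \pr(\|R^*\|^2\le q_\alpha)-\pr(\|\hat R\|^2\le q_\alpha)
 &=-p\int G\{LV_1(x)\}g(x)\phi(x)\dd x+O(p/N)\\
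 &\ge pN\gamma(Q_1)\{G(0)-G(1/8)\}-O(p/N).
\end{align*}
This is at least $cp$ for large $N$. Take $p$ to be a small multiple of
$\min(1,\eps N)$. When $\eps=1/n$ and $L=n^2$, we have $\pi_n\to0$ by the coupling.
The second and third quantities in \eqref{eq:SE} are zero, and the fourth is
$O(LN^{-3})=o(1)$ by \eqref{eq:Xprime}.

(ii) Let $\Lambda=N^{-1}\mathbb Z$, and let $v(x)$ be $x$ minus its nearest point
in $\Lambda$. Put $\zeta=\exp(-2\pi^2N^2)$, and let $\mu$ have density
$\phi(x)\{1+p\cos(2\pi Nx)\}/(1+p\zeta)$. Then
\[
 k(\xi)=\xi^2/2+\log\frac{1+p\zeta\cos(2\pi N\xi)}{1+p\zeta}.
\]
On $\Lambda$ we have $k(\xi)=\xi^2/2$ and $k'(\xi)=\xi$, and
$\sigma^2=k''(0)$ satisfies $0<1-\sigma^2=O(pN^2\zeta)$. Hence $b=N\sigma\le L$,
\[
 f(z)=z_\psi+N\sigma^2v(z_\lambda/\sigma)e_1,\qquad
 \hat R=X_0+Nv(X)e_1=\sigma^{-2}f(\sigma^2X_0,\sigma X).
\]
The increasing map $T(x)=x+p\sin(2\pi Nx)/(2\pi N)$ moves points by at most $p/N$.
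It carries the density $\phi\{T(x)\}T'(x)$ to $\phi$, and that density is within
$O(p/N)$ of the density of $\mu$ in $L^1$. Multiplying coordinates of a standard
normal vector by $\sigma^2$, $\sigma$ or $1/\sigma$ changes its law by
$O(1-\sigma^2)$ in total variation. Assumption~\ref{as:couple} therefore holds
with $\eps=O(p/N)$. The same total variation bound and $|Nv|\le1/2$ give
\[
 \pr(\|\hat R\|^2\le q_\alpha)-\pr(\|R^*\|^2\le q_\alpha)
 =p\,\E\{\cos(2\pi U_N)G(U_N)\}+O(pN^2\zeta),
\]
where $U_N=Nv(Z_\lambda)$. As $N\to\infty$, $U_N$ becomes uniform on
$[-1/2,1/2]$. The expectation then tends to
\[
 2\int_0^{1/4}\cos(2\pi y)\{G(y)-G(1/2-y)\}\dd y>0 .
\]
Again take $p$ to be a small multiple of $\min(1,\eps N)$.

(iii) Let $M(\lambda)=I_{d_1}+p\lambda(e_1e_2^\T+e_2e_1^\T)$ and $\Lambda=[0,1]$.
We observe independent $X_0\sim\rN_{d_1}\{M(\lambda)\psi,I_{d_1}\}$ and
$X\sim\rN(\lambda+L\psi_1,1)$, with true parameter $\theta=0$. At $\psi=0$,
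\[
 S_\lambda=X-\lambda,\qquad S_\psi=M(\lambda)X_0+L(X-\lambda)e_1,\qquad
 \bar\I(0,\lambda)=M(\lambda)^2 .
\]
Thus $B=Le_1$, $\hat\lambda=\Pi(X)$ and
\[
 \hat R=X_0+LV(X)M(\hat\lambda)^{-1}e_1=M(\hat\lambda)^{-1}f\{M(\hat\lambda)X_0,X\}.
\]
Given $X$, the law of $M(\hat\lambda)X_0$ is within $O(p)$ of the standard normal
in total variation. So Assumption~\ref{as:couple} holds with $\eps=O(p)$, and
\eqref{eq:SE} holds if $p\to0$, its last quantity being zero. The second
coordinate of $R^*$ is standard normal. That of $\hat R$ is
$X_{02}-pL\max(X-1,0)/(1-p^2)$. Using the half-space $\{x:x_2\le0\}$,
\[
 \Delta(\mathcal C)\ge\pr(X>2)\{\Phi(pL)-1/2\}\ge c\min(1,pL).
\]
Take $p$ to be a small multiple of $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iid}]
In \eqref{eq:model}, let $\mu$ be the law of $X=(X_1,\bar X)$ with three
independent coordinates. The first is standard normal, and each of the others is
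$n^{-1/2}$ times a sum of $n$ independent random signs. Then $(X_0,X)$ is the
sufficient statistic for $n$ independent copies of a vector with two normal and
two binary coordinates, and
\[
 k(\xi)=\xi_1^2/2+n\log\cosh(n^{-1/2}\xi_2)+n\log\cosh(n^{-1/2}\xi_3).
\]
Let $D$ be the cylinder $\{x:|x_1|\le n,\ \|\bar x\|\le1/n\}$. The last two
coordinates of the maximizer of $\ell(0,\cdot)$ over $D$ depend only on $\bar X$,
which takes finitely many values. When $\|\bar X\|>1/n$, the gradient in these
coordinates does not vanish on $D$. They then equal $u_j/n$ for one of finitely
many unit vectors $u_j$. For $0<\eta<1/(2n^2)$, put
\[
 \Lambda=\{x\in D:u_j^\T\bar x+\eta(x_1+2n)\le1/n\text{ for all }j\}.
\]
This compact convex set has the origin in its interior, and $\cH=\Lambda$. It
excludes the segments $\{x\in D:\bar x=u_j/n\}$.

Let $v=X-\nabla k(\hat\lambda)$. Consider the event that $|X_1|<n$ and
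$\|\bar X\|>1/n$, whose probability tends to one. If $v_1=0$ there, then
$\hat\lambda_1=X_1$, so the constraints $|x_1|\le n$ are inactive. By the
Karush--Kuhn--Tucker conditions, $v_1$ is $\eta$ times the sum of the multipliers
of the added constraints, so these multipliers vanish. But then $\hat\lambda$ is
the maximizer over $D$, which lies on an excluded segment. Hence
$\pr(v_1\ne0)\to1$, for any choice of $\eta=\eta_n$.

As $\eta\downarrow0$, the set $D\setminus\Lambda$ decreases to the excluded
segments. The projection of $Z_\lambda$ onto $D$ lies on them with probability
zero. If that projection is in $\Lambda$ and $|Z_{\lambda1}|\le n$, then
$V_1(Z_\lambda)=0$. We can therefore choose $\eta_n$ so that
$\pr(R^*=Z_\psi)\to1$, whatever $L$ is. Then choose $L_n$ so large that
$L_n|v_1|\to\infty$ in probability. By \eqref{eq:model}, the coverage tends to
zero.

It remains to check \eqref{eq:reg}. We have $W(0)=(X_0,X)$, so $\pi_n\to0$ by the
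central limit theorem. The quantities $\delta_n(r)$ and $\hat\delta_n$ are at most
$\sup_\Lambda\|\nabla^2k-I_3\|$, which tends to zero. Finally,
$\ell(\hat\lambda)\ge\ell(0)$ gives
$\hat\lambda_1^2/2\le\hat\lambda_1X_1+\|\bar X\|/n$, so $\hat\lambda=O_p(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lf}]
Fix a sequence $\theta_n\in K_n$ and $0<\delta\le1/4$. Let $\I'$ be a nonrandom
symmetric matrix with $\|\I^{-1/2}\I'\I^{-1/2}-I_d\|\le\delta$. Then
$R^*(\I',\theta_n)$ has the law of the profile score statistic for the
log-likelihood
\[
 S^\T(\theta-\theta_n)-(\theta-\theta_n)^\T\I'(\theta-\theta_n)/2,\qquad S\sim\rN_d(0,\I'),
\]
whose observed and expected information are both $\I'$. The proof of
Proposition~\ref{prop:prim} uses $\I$ only as a positive definite reference
matrix, so it applies to this log-likelihood with the original $\I$.

In that application, $\delta_n(r)$ and $\hat\delta_n$ are at most $\delta$, and
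$\pi_n\le c\delta$. Also $\ell(\hat h)\ge\ell(0)$ gives $\|\hat h\|\le3\|W(0)\|$.
With $r=\delta^{-1/2}$, Markov's inequality gives $\eta\le c\delta$. Hence
$R^*(\I',\theta_n)$ satisfies Assumption~\ref{as:couple} with
$\eps=c\delta^{1/2}$. By Theorem~\ref{thm:main}(i), the distribution functions of
$\|R^*(\I',\theta_n)\|$ and $\|R_n^*\|$ differ by at most $c\delta^{1/2}$,
uniformly in $\I'$.

Suppose $\alpha+c\delta^{1/2}<1$, and let $t_n$ be the
$(1-\alpha-c\delta^{1/2})$-quantile of $\|R_n^*\|$. The true value $\lambda_n$ is
among those in the supremum that defines $c_\alpha$. On
$\{\hat\delta_n\le\delta\}$ we thus have
$c_\alpha\{\I_n(\hat\theta_n),\psi_n\}\ge t_n$. The rejection probability is
therefore at most
\[
 \alpha+c\delta^{1/2}+\Delta_n(\mathcal B)+\pr(\hat\delta_n>\delta),
\]
a bound that is trivial for the remaining $\alpha$. Let $n\to\infty$ and then
$\delta\to0$. Since the sequence was arbitrary, the result is uniform over $K_n$.
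When $d_1=1$, the class $\mathcal B$ contains the half-lines, and the same argument
applies without norms.
\end{proof}

\subsection{Proofs for Section \ref{sec:examples}}

\begin{proof}[Proof of Proposition~\ref{prop:zip}]
The set $\Theta$ is semi-algebraic. Fix a sequence in $K_n$. Let
$q=(1-\lambda)(1-e^{-\psi})$ be the probability of a positive count, and $n_+$ the
number of positive counts. Let $\nu$ and $\sigma^2$ be the mean and variance of
the zero-truncated Poisson law. On $(0,\bar\psi]$, its second and fourth central
moments are of exact order $\psi$, with $\sigma^2\sim\psi/2$ as $\psi\to0$. On
$K_n$, we have $1-q\ge e^{-\bar\psi}$ and $nq\psi\to\infty$.

The likelihood is a binomial likelihood for $q$ times a zero-truncated Poisson
likelihood for $\psi$. Hence $S_\psi=U+\beta S_\lambda$, where
\[
 U=\sum_{i:Y_i>0}\frac{Y_i-\nu}{\psi},\qquad
 S_\lambda=-\frac{(1-e^{-\psi})(n_+-nq)}{q(1-q)},\qquad
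 \beta=-\frac{qe^{-\psi}}{(1-e^{-\psi})^2},
\]
and $U$ is uncorrelated with $S_\lambda$. It follows that $\I$ is invertible and
\[
 \bar\I=\frac{nq\sigma^2}{\psi^2},\qquad
 \I_{\lambda\lambda}=\frac{n(1-e^{-\psi})^2}{q(1-q)},\qquad
 B=-\frac{\psi}{(e^\psi-1)\sigma(1-q)^{1/2}} .
\]
The vector $W=W(\theta_n)$ is a sum of $n$ independent centered terms whose fourth
moments add up to $O\{1/(nq\psi)\}$. Lyapunov's theorem gives $\pi_n\to0$.

The partial maximizer corresponds to $\hat q=\min(n_+/n,1-e^{-\psi})$. Since
$|\hat q-q|\le|n_+/n-q|$, we have $\hat q/q-1=O_p\{(nq)^{-1/2}\}$. Put
$a=(1-q)/(1-\hat q)$ and $t=aq/\hat q$, both of which tend to one in probability.
On $\{n_+>0\}$, substitution gives $W_\lambda(\hat\theta)=tV(W_\lambda)$ and
$\beta(\hat\theta)=\beta\hat q/q$. Therefore
\[
 \hat R=(q/\hat q)^{1/2}\{W_\psi+aBV(W_\lambda)\}=a(q/\hat q)^{1/2}f(W_\psi/a,W_\lambda),
\]
and Assumption~\ref{as:couple} holds with $\eps_n\to0$. Lastly,
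\[
 O\I^{-1/2}\I(\hat\theta)\I^{-1/2}O^\T=
 \begin{pmatrix}\hat q/q+y^2t&yt\\ yt&t\end{pmatrix},\qquad
 y=B(\hat q/q-1)=O_p\{(nq\psi)^{-1/2}\},
\]
so $\hat\delta_n=o_p(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logit}]
We may assume that $\tau$ is small. The standardized score is a sum of independent
centered vectors of norm at most $\tau$. For such sums, \citet{Zaitsev} bounds the
Prokhorov distance to the normal law with the same covariance by
$c\tau(1+|\log\tau|)$, with $c$ depending only on $d$. By Bernstein's inequality,
$\|W(0)\|\le r/3$ with probability at least $1-\tau$, where
$r=c\{\log(1/\tau)\}^{1/2}$.

Take $\tilde\Lambda_n=\R^{d_2}$. The observed and expected information both equal
$\sum_iw(x_i^\T\theta)x_ix_i^\T$, where $w(u)=e^u/(1+e^u)^2$ and
$|(\log w)'|\le1$. At $\theta=(\psi_n,\lambda)$, we have
$|x_i^\T(\theta-\theta_n)|\le\tau\|h\|$. Hence
\[
 \|\I^{-1/2}\I(\theta)\I^{-1/2}-I_d\|\le\delta=e^{6r\tau}-1\le1/4\qquad\text{for }\|h\|\le6r ,
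\]
which also bounds $\delta_n(6r)$. If $\|W(0)\|\le r/3$ and $\|h\|=r$, then
$\ell(h)-\ell(0)\le r^2/3-3r^2/8<0$. By concavity, the same difference is negative
whenever $\|h\|\ge r$. A maximizer over the closed set $\cH$ therefore exists, and
every maximizer has $\|\hat h\|\le r$. Proposition~\ref{prop:prim} now applies
with $\eta=\tau$, and $r\delta=O\{\tau\log(1/\tau)\}$.
\end{proof}

\end{document}
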